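\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\eff{{\mathbb F}}
\def\eps{{\varepsilon}}
\def\rk{\operatorname{rk}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{The Optimal Height of a Point Outside of a Union of Sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11H06, 11G50; Secondary 11H46, 52C07}
\keywords{lattices, height, Siegel's Lemma, plank problem}

\begin{abstract}
Let $\Omega$ be an integral lattice of rank $J$, and let $\Lambda_1,\dots,\Lambda_M$ be sublattices of smaller rank. Fukshansky bounded the height of a point of $\Omega$ outside of all the $\Lambda_i$ in terms of $M$, the height of $\Omega$, and the sum of the reciprocal heights of the $\Lambda_i$. We determine the order of magnitude of the best such bound, for all values of these three parameters and in every corank. In particular, the term $\sqrt{M}$ becomes $M^{(J-1)/2J}$. The constant $(3/2)^{J-1}J^J$ becomes $O(J)$, and an absolute constant if $\Omega$ has full rank. Among bounds valid in all coranks, the factor $J$ is optimal up to a power of $\log J$. We also deduce a sharp discrete version of the Tarski plank theorem.
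\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\Omega \subseteq \zed^N$ be a lattice of rank $J \geq 2$, and let $\Lambda_1,\dots,\Lambda_M$, $M\geq 1$, be non-zero sublattices of $\Omega$ of smaller rank. The {\it height} of a point $x \in \real^N$ is $H(x)=\max_i |x_i|$. The height $H(\Lambda)$ of a lattice $\Lambda \subseteq \zed^N$ is the largest absolute value of a maximal minor of its basis matrix. Siegel's Lemma (see \cite{BV}) provides a non-zero point of small height in $\Omega$. Fukshansky \cite[Theorem 1.1]{F1} extended it by showing that some $x \in \Omega \setminus \bigcup_{i=1}^M \Lambda_i$ satisfies
\begin{equation}
\label{old}
H(x) \leq \left( \left( \frac{3}{2} \right)^{J-1} J^J \left\{ \sum_{i=1}^M \frac{1}{H(\Lambda_i)} + \sqrt{M} \right\} + J \right) H(\Omega),
\end{equation}
and suggested that the dependence on $M$ here is essentially sharp. This leads to the following problem.

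\begin{prob} \label{problem}
Find the best possible bound for the height of a point in $\Omega \setminus \bigcup_{i=1}^M \Lambda_i$ in terms of $H(\Omega)$, $M$, $\sum_i 1/H(\Lambda_i)$, the rank of $\Omega$, and the largest rank of the $\Lambda_i$.
\end{prob}

Inequality (\ref{old}) was carried over to number fields in \cite{F2}, and was generalized and improved by Gaudron \cite{G} and by Gaudron and R\'emond \cite{GR}. A complementary bound is due to Henk and Thiel \cite{HT}. For comparison, fix $J$, let $\Omega=\zed^J$, and let the $\Lambda_i$ be primitive of rank $J-1$, with first minima $\lambda_1(\Lambda_i)$. Then Gaudron's bound, in the form quoted in \cite{HT}, and the bound of Henk and Thiel have respective orders
$$\max_i \left\{ M^{1/J},\ \frac{M}{H(\Lambda_i)},\ \frac{\sqrt{M}}{\lambda_1(\Lambda_i)^{(J-2)/2}} \right\}, \qquad 1+\sum_{i=1}^M \frac{1}{\lambda_1(\Lambda_i)}.$$
They profit from large first minima, but neither goes below $\sqrt{M}$ when the $\Lambda_i$ contain short vectors.

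If the heights of the $\Lambda_i$ are ignored, Problem \ref{problem} becomes a question about covering lattice points by subspaces. For $\Omega=\zed^J$ and sublattices of rank $J-k$ the answer has order $M^{(J-1)/kJ}$. For $k=1$ this was proved by B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT}, who also treat general lattices (see \cite{DH} for number fields). For larger $k$ it is due to Balko, Cibulka and Valtr \cite{BCV} and Sudakov and Tomon \cite{ST}.
\smallskip

We solve Problem \ref{problem} up to a factor depending only on $J$. For $\Delta, M \geq 1$ and $1 \leq k \leq J-1$, let
\begin{equation}
\label{G}
G_k = G_k(\Delta,M) = \max_{0 \leq r \leq k} \min \left\{ \Delta^{1/r},\ \Big( \Delta M^{\frac{J-r-1}{k-r}} \Big)^{1/J} \right\},
\end{equation}
where $r$ is an integer and an entry with zero in a denominator is omitted. Put $G_J=\Delta^{1/J}$, and for $S \geq 0$ define
$$B_k(\Delta,M,S) = \max \left\{ G_{k+1},\ \min \left\{ (\Delta S)^{1/k},\ G_k \right\} \right\}.$$
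Our main result is the following.

\begin{thm} \label{main}
There is an absolute constant $C$ with the following property. Let $\Omega \subseteq \zed^N$ be a lattice of rank $J$, let $1 \leq k \leq J-1$, and let $\Lambda_1,\dots,\Lambda_M$ be non-zero sublattices of $\Omega$ of rank at most $J-k$. Put
$$S = \sum_{\rk \Lambda_i = J-k} \frac{1}{H(\Lambda_i)}.$$
Then there exists $x \in \Omega \setminus \bigcup_{i=1}^M \Lambda_i$ such that
\begin{equation}
\label{main:bound}
H(x) \leq C \min \big\{ J B_k(H(\Omega),M,S),\ B_k(\det \Omega,M,S) \big\}.
\end{equation}
\end{thm}

The setting of (\ref{old}) is $k=1$. Here $G_1=\max\{\Delta,\Delta^{1/J}M^{(J-1)/J}\}$, and for $J \geq 3$
$$G_2 = \max \left\{ \Delta^{\frac12},\ \min \big\{ \Delta, \Delta^{\frac1J} M^{\frac{J-2}{J}} \big\},\ \Delta^{\frac1J} M^{\frac{J-1}{2J}} \right\}.$$
In particular, for every $J\geq 2$ the bound (\ref{old}) can be replaced with
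\begin{equation}
\label{simple}
H(x) \leq CJ \left( H(\Omega) \sum_{i=1}^M \frac{1}{H(\Lambda_i)} + H(\Omega)^{\frac1J} M^{\frac{J-1}{2J}} + H(\Omega) \right).
\end{equation}
If $J=N$, then $\det \Omega = H(\Omega)$, so $CJ$ can be replaced with $C$. The constant $C$ is effective, although we do not compute it.

The function $B_k$ cannot be improved in any range of its variables.

\begin{thm} \label{sharp}
For each $J \geq 2$ there is $c_J>0$ with the following property. Let $1 \leq k \leq J-1$ and $M \geq 1$ be integers, and let $\Delta \geq 1$, $S>0$. There exist a lattice $\Omega \subseteq \zed^J$ of rank $J$ with $H(\Omega)=\det\Omega \leq \Delta$, and sublattices $\Lambda_1,\dots,\Lambda_M$ of rank $J-k$ with $\sum_i 1/H(\Lambda_i) \leq S$, such that every $x \in \Omega \setminus \bigcup_{i=1}^M \Lambda_i$ satisfies
$$H(x) \geq c_J B_k(\Delta,M,S).$$
\end{thm}

Thus the exponent of $M$ in (\ref{simple}) is optimal for every $J \geq 3$. We also show that the factor $J$ in (\ref{main:bound}) cannot be replaced with $o(J/(\log J)^{11})$, and that for fixed $k$ it cannot be replaced with $J^{1-1/k-\eps}$. We have not been able to decide whether this factor is needed when $k=1$ and $N>J$.
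\smallskip

The proof of Theorem \ref{main} splits each $\Lambda_i$ of rank $J-k$ into a sublattice of rank $J-k-1$ and a remainder, whose measure is controlled by $H(\Lambda_i)$. Section 2 contains a dimension-free lemma that produces this splitting. In section 3 we construct two measures on $\Omega$ to which it applies, one for each bound in (\ref{main:bound}). In section 4 we reweight these measures modulo a prime, so that the sublattices of lower rank become small as well, and prove Theorem \ref{main}. The lower bounds are proved in section 5, and section 6 is devoted to the plank problem.
\smallskip

We finish this section with some notation. By $\det \Lambda$ we mean the Euclidean covolume of $\Lambda$ in its span. Constants implied by $\ll$ are absolute unless a subscript indicates otherwise. We write $e(u)=e^{2\pi i u}$, and $\mu(E)=\sum_{x \in E} \mu(x)$ for a function $\mu$ and a countable set $E$. We put $\eps_1=0$, and $\eps_l=1$ for $l \geq 2$. For $I \subseteq \{1,\dots,N\}$, let $x_I=(x_i)_{i \in I}$. If $\Lambda\subseteq\zed^N$ has rank $l$, a set $I$ of $l$ indices is {\it maximal} for $\Lambda$ if the corresponding minor has absolute value $H(\Lambda)$. In that case $x \mapsto x_I$ is injective on each translate of the span of $\Lambda$, and maps $\Lambda$ onto a sublattice of $\zed^l$ of index $H(\Lambda)$.

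\section{Lattice points outside of one layer}

Throughout this section $L \subseteq \zed^l$ is a lattice of finite index $h$, and $L^* \supseteq \zed^l$ is its dual. We fix $t>0$ and a norm $\|\cdot\|$ on $\real^l$ such that $\|\theta\| \geq H(\theta)$ for all $\theta$. Let $\eta$ be a shortest non-zero vector of $L^*$, and write
$$\delta(\theta) = \min_{n \in \zed^l} \|\theta+n\|, \qquad \sigma = t\|\eta\|, \qquad L' = \{x \in L : \eta \cdot x = 0\}.$$
Then $L'$ has rank $l-1$. The first lemma uses the growth of sums of level sets, an idea that goes back to Hal\'asz \cite{Ha}.

\begin{lem} \label{level}
We have
$$\sum_{\theta \in L^*/\zed^l} (1+t\delta(\theta))^{-3} \leq 1 + \frac{1}{\sigma} + \frac{576\, \eps_l h}{t^2}.$$
\end{lem}

\proof
Represent each of the $h$ classes by a vector of least norm. The representatives on the line $\real \eta$ lie in $\zed \eta$, and contribute at most $\sum_{n \in \zed} (1+|n|\sigma)^{-3} \leq 1+1/\sigma$. If $l=1$, there are no others. In general, let $Q(u)$ be the number of the remaining representatives of norm at most $u$. We claim that $Q(u) \leq 576\, u^2 h$.

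Since $Q(u) \leq h$, we may assume that $u \leq 1/8$ and $Q(u)>0$. Then the set $E=\{\theta \in L^* : \|\theta\| \leq u\}$ contains $\eta$ and a vector independent of $\eta$. Choose a linear map $\psi : \real^l \to \real^2$ such that $\psi(E)$ spans $\real^2$, and choose $\theta_1,\theta_2 \in E$ maximizing $|\det(\psi(\theta_1),\psi(\theta_2))|$. By Cramer's rule, the coordinates of each point of $\psi(E)$ in the basis $\psi(\theta_1),\psi(\theta_2)$ lie in $[-1,1]$. Hence the sets
$$E + 3i\theta_1 + 3j\theta_2, \qquad 0 \leq i,j \leq m = \lfloor 1/(24u) \rfloor,$$
are disjoint. Their points have norm at most $(6m+1)u \leq 3/8$, and so are distinct modulo $\zed^l$. Therefore $(m+1)^2|E| \leq h$, which proves the claim. The remaining representatives thus contribute
$$\int_0^\infty \frac{3t\, Q(u)}{(1+tu)^4}\, du \leq \frac{576\, h}{t^2} \int_0^\infty \frac{3v^2\, dv}{(1+v)^4} = \frac{576\, h}{t^2},$$
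as required.
\endproof

The term $1/\sigma$ can be large. We show next that it comes from a single coset of $L'$.

\begin{lem} \label{layer}
Let $\mu : \zed^l \to [0,\infty)$, $a \in \real^l$ and $C_1>0$. Suppose that
\begin{equation}
\label{decay}
\Big| \sum_{x \in \zed^l} \mu(x)\, e^{\zeta \cdot (x-a)} e(\theta \cdot x) \Big| \leq C_1 (1+t\delta(\theta))^{-3}
\end{equation}
for all $\theta, \zeta \in \real^l$ with $\|\zeta\| \leq 1/t$. Then every coset $K$ of $L$ in $\zed^l$ contains a coset $K'$ of $L'$ such that
$$\mu(K \setminus K') \ll C_1 \left( \frac{1}{h} + \frac{\eps_l}{t^2} \right).$$
\end{lem}

\proof
The values of $\eta \cdot x$ on $K$ differ by integers. Hence all $x \in K$ with $|\eta \cdot (x-a)|<1/2$ belong to one coset $K'$ of $L'$. Let $\zeta=\eta/\sigma$. On $K \setminus K'$ we have
$$e^{\zeta \cdot (x-a)} + e^{-\zeta \cdot (x-a)} \geq e^{1/(2\sigma)}.$$
For any $z \in K$, the indicator function of $K$ on $\zed^l$ is $h^{-1} \sum_{\theta \in L^*/\zed^l} e(\theta \cdot (x-z))$. Applying (\ref{decay}) to $\pm \zeta$, and then Lemma \ref{level}, we obtain
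$$\mu(K \setminus K') \leq \frac{2C_1}{h}\, e^{-1/(2\sigma)} \left( 1 + \frac{1}{\sigma} + \frac{576\, \eps_l h}{t^2} \right).$$
It remains to observe that $e^{-1/(2\sigma)}(1+1/\sigma) \leq 2$.
\endproof

\section{Two measures on a lattice}

Let $\Omega \subseteq \zed^N$ have rank $J \geq 2$, and let $V$ be its real span. This section is devoted to the proof of the following statement.

\begin{prop} \label{measures}
Let $(\Delta,\tau)$ be either $(\det \Omega,1)$ or $(H(\Omega),J)$, and let $t \geq 4$ be an integer. There is a probability measure $P$ on $\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] Every sublattice $\Lambda \subseteq \Omega$ of rank $l \geq 1$ has a sublattice $\Lambda'$ of rank $l-1$ such that each coset $K$ of $\Lambda$ in $\Omega$ contains a coset $K'$ of $\Lambda'$ with
$$P(K \setminus K') \ll \Delta t^{l-J} \left( \frac{1}{H(\Lambda)} + \frac{\eps_l}{t^2} \right).$$
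\item[(b)] If $p \geq t$ is an integer, then $P(K) \ll \Delta t^{-J}$ for each coset $K$ of $p\Omega$.
\item[(c)] If $Y,Y'$ are independent with distribution $P$, then $H(Y-Y') > 2\tau t$ with probability at most $1/10$.
\end{enumerate}
\end{prop}

In both cases we prove (a) in the same way. Let $I$ be maximal for $\Lambda$. We exhibit a norm on $\real^l$ as in section 2, independent of $K$, and a function $\mu$ satisfying (\ref{decay}) with $C_1 \ll 1$, such that
\begin{equation}
\label{dominate}
P(x) \leq \Delta t^{l-J} \mu(x_I) \quad \text{for all } x \in K.
\end{equation}
Then (a) follows from Lemma \ref{layer} applied to the image $L$ of $\Lambda$ in $\zed^l$, with $\Lambda'$ the preimage of $L'$ in $\Lambda$.

\begin{proof}[Proof of Proposition \ref{measures} for $(\Delta,\tau)=(\det\Omega,1)$]
Fix, once and for all, a smooth even log-concave probability density supported in $[-1/20,1/20]$, and let $\phi$ be its convolution with the indicator function of $[-1/2,1/2]$. Then $\phi$ is a smooth even log-concave probability density, $0 \leq \phi \leq 1$, $\phi(u)=1$ for $|u| \leq 0.45$, and $\phi(u)=0$ for $|u| \geq 0.55$. For all real $y$ and all $p \geq t$,
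\begin{equation}
\label{periodic}
\sum_{n \in \zed} \phi\Big(\frac{n+y}{t}\Big) = t, \qquad \sum_{n \in \zed} \phi\Big(\frac{pn+y}{t}\Big) \leq 1,
\end{equation}
because the same relations hold for the indicator function for almost all $y$.

Let $g(x)=\prod_{i=1}^N \phi(x_i/t)$. We first show that
\begin{equation}
\label{slice}
\int_V g(x)\, dx \geq t^J,
\end{equation}
following Vaaler's proof of the cube slicing inequality \cite{V}. One probability measure is {\it more peaked} than another if it gives at least as much mass to every closed convex set symmetric about the origin. Kanter's theorem \cite{K} states that this relation between even log-concave probability measures is preserved under products. Now $\int_{-u}^u \phi(v)\,dv \geq \int_{-u}^u e^{-\pi v^2}dv$ for all $u>0$. This is clear for $u \leq 0.45$ and for $u \geq 0.55$, while in between the left side is at least $0.9$ and the right side is less than $0.84$. Hence $\prod_i \phi(x_i)\,dx$ is more peaked than $e^{-\pi \sum x_i^2}dx$. Applying this to the $\eps$-neighborhood of $V$ and letting $\eps \to 0$, we get $\int_V \prod_i \phi(x_i)\,dx \geq 1$, which is (\ref{slice}).

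Averaging over $V/\Omega$, we find $y \in V$ with $\sum_{x \in \Omega} g(x+y) \geq t^J/\Delta$. Let $P(x)$ be proportional to $g(x+y)$, so that
$$P(x) \leq \Delta t^{-J} g(x+y).$$
Any two points of the support of $P$ differ by a vector of height at most $1.1t$, which gives (c). A coset of $p\Omega$ lies in a coset of $p\zed^N$, so (b) follows from (\ref{periodic}). Moreover, (\ref{dominate}) holds with
$$\mu(x_I) = \prod_{i \in I} \mu_i(x_i), \qquad \mu_i(n) = \frac{1}{t}\, \phi\Big(\frac{n+y_i}{t}\Big).$$

It remains to verify (\ref{decay}), which we do for the Euclidean norm. By (\ref{periodic}), $\mu_i$ is a probability measure on $\zed$; let $a_i$ be its mean. For $|\alpha| \leq 1$ and $\vartheta \in \real$, put
$$\Psi(\vartheta) = \sum_{n \in \zed} \mu_i(n)\, e^{\alpha(n-a_i)/t} e(n\vartheta), \qquad u = t \dist(\vartheta,\zed).$$
We have $|n-a_i| \leq 1.1t$ on the support of $\mu_i$, and $1+z \leq e^z \leq 1+z+z^2$ for $|z| \leq 1.1$. Therefore $1 \leq \Psi(0) \leq e^{2\alpha^2}$. The third differences of the coefficients of $\Psi$ are $O(t^{-4})$, and only $O(t)$ of them are non-zero. Multiplying $\Psi$ by $(1-e(\vartheta))^3$, we see that $|\Psi(\vartheta)| \ll u^{-3}$. Also, the coefficients are at least $1/(4t)$ at some $m \geq t/2 \geq 2$ consecutive integers, so
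$$\Psi(0) - |\Psi(\vartheta)| \geq \frac{1}{4t} \Big( m - \Big| \sum_{n=1}^m e(n\vartheta) \Big| \Big) \gg \min\{1,u^2\}.$$
Use the first estimate when $u$ exceeds a large absolute constant, and the second one otherwise. This gives an absolute $c>0$ such that, for all $\vartheta$,
$$|\Psi(\vartheta)| \leq \Psi(0)(1+cu^2)^{-3/2} \leq e^{2\alpha^2} (1+cu^2)^{-3/2}.$$
Now take $\alpha=t\zeta_i$, $\vartheta=\theta_i$, and multiply over $i \in I$. Since $\sum_i (t\zeta_i)^2 \leq 1$ and $\prod_i(1+cu_i^2)\geq 1+c\sum_i u_i^2$, the left side of (\ref{decay}) is at most $e^2(1+ct^2\delta(\theta)^2)^{-3/2}$. This proves (\ref{decay}) with $C_1\ll 1$.
\end{proof}

The second measure is a Gaussian for the Euclidean structure given by John's ellipsoid, in the form of Kiefer and Wolfowitz \cite{KW}. Among all $w_1,\dots,w_N \geq 0$ with sum $1$, choose those that maximize the determinant of the quadratic form
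$$|x|_w^2 = \sum_{i=1}^N w_i x_i^2$$
on $V$. This form is positive definite on $V$. Differentiating the logarithm of the determinant as $w$ moves towards the $i$-th vertex of the simplex shows that the linear form $x_i$ has squared dual norm at most $J$. Hence
\begin{equation}
\label{john}
|x|_w \leq H(x) \leq \sqrt{J}\, |x|_w \quad \text{for all } x \in V.
\end{equation}
Let $\Lambda \subseteq \Omega$ have rank $l\geq 1$ and span $W$, and let $I$ be maximal for $\Lambda$. We write $D(\Lambda)$ for the covolume of $\Lambda$ with respect to $|\cdot|_w$. We transport $|\cdot|_w$ from $W$ to $\real^l$ by the map $x \mapsto x_I$, and denote the dual norm on $\real^l$ by $\|\cdot\|$.

\begin{lem} \label{theta}
We have $D(\Omega)/D(\Lambda) \leq H(\Omega)/H(\Lambda)$. Moreover, for every $\theta \in \real^l$,
$$\|\theta\| \geq H(\theta), \qquad \sum_{n \in \zed^l} e^{-\pi \|\theta+n\|^2/2} \ll 1.$$
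\end{lem}

\proof
The ratio $H(\Lambda)/D(\Lambda)$ depends only on $W$. If $l<J$, there is a non-zero $v \in \Omega$ with $v_I=0$. Then $\Lambda \oplus \zed v$ has height at least $H(\Lambda)H(v)$ and covolume at most $D(\Lambda)|v|_w$. By (\ref{john}), adjoining $v$ does not decrease the ratio. Repeating this until the rank is $J$ proves the first assertion.

Let $v_1,\dots,v_l$ be the basis of $W$ that corresponds to the standard basis of $\real^l$. Since $I$ is maximal, the $l \times l$ minors of the matrix $(v_1 \dots v_l)$ are at most $1$ in absolute value. The same is true of its smaller minors, since each non-zero one can be completed by rows from $I$ to an $l \times l$ minor with the same absolute value. In particular $|v_j|_w \leq H(v_j)\leq 1$, whence $\|\theta\| \geq H(\theta)$.

We now use the Cauchy--Binet formula, much as in \cite{N}. It shows that the Gram determinant of any $m$ of the $v_j$ with respect to $|\cdot|_w$ is at most
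$$\sum_{i_1<\dots<i_m} w_{i_1} \cdots w_{i_m} \leq \frac{1}{m!}.$$
Order the $v_j$ by choosing at each step one that is farthest from the span of its predecessors. The Gram--Schmidt lengths then satisfy $b_1 \geq \dots \geq b_l$, so $b_m^{2m} \leq 1/m!$, and $b_m^2 \leq 3/m$. The dual basis, taken in the reverse order, has Gram--Schmidt lengths $1/b_l,\dots,1/b_1$. A Gaussian sum over a translate of $\zed$ is at most the corresponding sum over $\zed$. Summing over one coordinate at a time, we get
$$\sum_{n \in \zed^l} e^{-\pi \|\theta+n\|^2/2} \leq \prod_{m=1}^l \sum_{j \in \zed} e^{-\pi j^2/(2b_m^2)} \leq \prod_{m=1}^\infty \sum_{j \in \zed} e^{-\pi m j^2/6},$$
and the last product converges.
\endproof

\begin{proof}[Proof of Proposition \ref{measures} for $(\Delta,\tau)=(H(\Omega),J)$]
Let $P(x)$ be proportional to $e^{-\pi |x|_w^2/t^2}$. By Poisson summation the normalizing sum is at least $t^J/D(\Omega)$. Banaszczyk's inequality \cite[Lemma 1.5]{Ba}, which holds for every Euclidean lattice of rank $J$, gives
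$$P\big(\{x : |x|_w > t\sqrt{J}\}\big) \leq \big(\sqrt{2\pi e}\, e^{-\pi}\big)^J \leq 5^{-J}\leq 1/25.$$
Together with (\ref{john}) this proves (c).

Let $\Lambda$, $W$, $I$ be as above. For $a \in \real^l$, the function
$$\mu_a(x) = \frac{D(\Lambda)}{H(\Lambda)\, t^l}\, e^{-\pi |x-a|_w^2/t^2}$$
is a probability density on $\real^l$, whose Fourier transform at $\xi$ has absolute value $e^{-\pi t^2 \|\xi\|^2}$. All points of a coset $K$ of $\Lambda$ have the same component $z$ orthogonal to $W$ with respect to $|\cdot|_w$. For $x \in K$ we have $|x|_w \geq |x-z|_w = |x_I-z_I|_w$. By the first assertion of Lemma \ref{theta}, (\ref{dominate}) holds with $\mu=\mu_a$ and $a=z_I$.

Completing the square gives $\mu_a(x) e^{\zeta \cdot (x-a)} = e^{t^2\|\zeta\|^2/(4\pi)} \mu_{a'}(x)$ for some $a'\in\real^l$. By Poisson summation and Lemma \ref{theta}, the left side of (\ref{decay}) is at most
$$2 \sum_{n \in \zed^l} e^{-\pi t^2 \|\theta+n\|^2} \ll e^{-\pi t^2 \delta(\theta)^2/2} \ll (1+t\delta(\theta))^{-3}.$$
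This proves (a).

For (b), use (\ref{dominate}) with $\Lambda=\Omega$ and $a=0$. A coset of $p\Omega$ is mapped injectively into a coset $p\zed^J+y$. By Poisson summation and Lemma \ref{theta} again,
$$\mu_0(p\zed^J+y) \leq \mu_0(p\zed^J) \leq \mu_0(t\zed^J) = t^{-J} \sum_{n \in \zed^J} e^{-\pi \|n\|^2} \ll t^{-J},$$
and (b) follows.
\end{proof}

\section{Avoiding a union of sublattices}

Let $\Delta$, $\tau$, $t$ and $P$ be as in Proposition \ref{measures}, and let $f$ be the distribution of $Y-Y'$. For a subgroup $\Gamma$ of $\Omega$ we have $f(\Gamma)=\sum_K P(K)^2$, where $K$ runs over the cosets of $\Gamma$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{index}
f(\Gamma) \geq 1/[\Omega:\Gamma].
\end{equation}
Further, there is an absolute constant $C_0$ such that
\begin{equation}
\label{multiples}
f(0) \leq f(p\Omega) \leq C_0 \Delta t^{-J} \quad \text{for all integers } p \geq t,
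\end{equation}
and, for $\Lambda$ and $\Lambda'$ as in (a),
\begin{equation}
\label{split}
f(\Lambda \setminus \Lambda') \leq C_0 \Delta t^{l-J} \left( \frac{1}{H(\Lambda)} + \frac{\eps_l}{t^2} \right).
\end{equation}
Indeed, (\ref{multiples}) follows from (b). If $Y-Y' \in \Lambda \setminus \Lambda'$, then $Y$ and $Y'$ lie in the same coset $K$ of $\Lambda$, but not both in $K'$. This has probability at most $2\sum_K P(K) P(K \setminus K')$, so (\ref{split}) follows from (a).
\smallskip

The next lemma is a version for measures of the idea, due to B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT}, of lifting a finite projective space to short lattice vectors.

\begin{lem} \label{prime}
Let $p \geq 5$ be a prime and $n \geq 2$ an integer such that $f(p\Omega) \leq \frac14 p^{1-n}$. Then there is a probability measure $\nu \leq 2f$ on $\Omega$ such that $\nu(\Gamma) \leq p^{d-n}$ whenever $\Gamma \subseteq \Omega$ is a subgroup of rank at most $d \leq n$.
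\end{lem}

\proof
A uniformly random homomorphism $\chi : \Omega \to \eff_p^n$ vanishes at a given $x \notin p\Omega$ with probability $p^{-n}$. Hence we can fix $\chi$ with
$$f(\ker \chi) \leq f(p\Omega) + p^{-n} \leq \tfrac12 p^{1-n}.$$
There are $Q=(p^n-1)/(p-1) \geq p^{n-1}$ lines $\ell$ through the origin in $\eff_p^n$. The subgroup $\chi^{-1}(\ell)$ has index at most $p^{n-1}$. By (\ref{index}), each of the disjoint sets $E_\ell=\chi^{-1}(\ell \setminus \{0\})$ satisfies $f(E_\ell) \geq \frac12 p^{1-n}$. Define $\nu(x)=f(x)/(Qf(E_\ell))$ for $x \in E_\ell$, and $\nu=0$ on $\ker \chi$. Then $\nu$ is a probability measure and $\nu \leq 2f$. The space $\chi(\Gamma)$ has dimension at most $d$, so $\nu(\Gamma) \leq (p^d-1)/(p^n-1) \leq p^{d-n}$.
\endproof

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\Delta,\tau)$ be either pair from Proposition \ref{measures}, and put
$$R=B_k(\Delta,M,S) \geq 1, \qquad A=8C_0+5.$$
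It suffices to find a point of $\Omega$ of height at most $6A\tau R$ outside of $Z=\bigcup_i \Lambda_i$. Let $\kappa=k$ if $G_k \leq (\Delta S)^{1/k}$, and $\kappa=k+1$ otherwise. Then $R \geq G_\kappa$, and if $\kappa=k+1$, then also $R^k \geq \Delta S$.
\smallskip

{\it Case 1.} Suppose $\kappa=J$. Then $k=J-1$, every $\Lambda_i$ has rank $1$, and $R^J \geq \Delta$. Take $t=\lceil AR \rceil$. Since $\eps_1=0$, (\ref{multiples}) and (\ref{split}) give
$$f(Z) \leq C_0 \Delta t^{-J} + C_0 \Delta S t^{1-J} \leq 2C_0/A < 1/2.$$
By (c), some point outside of $Z$ has height at most $2\tau t \leq 6A\tau R$.
\smallskip

{\it Case 2.} Suppose $\kappa \leq J-1$. Let $r$ be the least non-negative integer with $\Delta \leq R^{r+1}$. Since $R \geq G_\kappa \geq \Delta^{1/\kappa}$, we have $r \leq \kappa-1$. Either $r=0$ or $R<\Delta^{1/r}$, so the $r$-th term in the definition (\ref{G}) of $G_\kappa$ shows that $R^J \geq \Delta M^{(J-r-1)/(\kappa-r)}$. Put
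$$n = J-r \geq 2, \qquad q = (R^J/\Delta)^{1/(n-1)}.$$
The two lower bounds for $R$ just obtained say that
\begin{equation}
\label{q}
q \geq R, \qquad M \leq q^{\kappa-r}.
\end{equation}
Choose a prime $p$ with $Aq \leq p \leq 2Aq$, and take $t=\lceil pR/q \rceil$. Then $t \leq p$ and $AR \leq t \leq 3AR$. By (\ref{multiples}),
$$p^{n-1} f(p\Omega) \leq C_0 \Big(\frac{R}{t}\Big)^J \Big(\frac{p}{q}\Big)^{n-1} \leq C_0 \Big(\frac{q}{p}\Big)^{r+1} \leq \frac{C_0}{A} \leq \frac14.$$
Let $\nu$ be the measure from Lemma \ref{prime}. By (\ref{q}), every subgroup $\Gamma$ of rank at most $J-\kappa$ satisfies
\begin{equation}
\label{small}
\nu(\Gamma) \leq p^{r-\kappa} \leq \frac{1}{AM}.
\end{equation}
If $\kappa=k$, this gives $\nu(Z) \leq 1/A$. If $\kappa=k+1$, then $J \geq k+2$, and (\ref{q}) implies
$$M\Delta \leq q^{k+1-r} R^J q^{1-n} = R^J q^{k+2-J} \leq R^{k+2}.$$
For each $\Lambda_i$ of rank $J-k$, apply (\ref{small}) to $\Lambda_i'$, and apply (\ref{split}) together with $\nu\leq 2f$ to $\Lambda_i \setminus \Lambda_i'$. To the other $\Lambda_i$ apply (\ref{small}) directly. We obtain
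$$\nu(Z) \leq \frac{1}{A} + 2C_0 \left( \frac{\Delta S}{t^k} + \frac{M\Delta}{t^{k+2}} \right) \leq \frac{1+4C_0}{A}.$$
For either value of $\kappa$, therefore, $\nu(Z)<1/2$. By (c), the points of height greater than $2\tau t$ have $\nu$-measure at most $1/5$. Hence some point outside of $Z$ has height at most $2\tau t \leq 6A\tau R$.
\end{proof}

\section{Lower bounds}

We start with a covering of a cube. The bound on the number of sublattices in the next lemma is due to \cite{BCV}; we also need to control their heights.

\begin{lem} \label{cover}
Let $1 \leq s<n$ and $T \geq 1$. The points of $\zed^n$ of height at most $T$ can be covered by $O_n(T^{sn/(n-1)})$ sublattices $\Gamma$ of rank $n-s$ with $\sum 1/H(\Gamma) \ll_n T^s$.
\end{lem}

\proof
Let $x\in\zed^n$ with $0<H(x) \leq T$. The lattice $x^\perp \cap \zed^n$ has rank $n-1$ and determinant at most $\sqrt{n}\,T$. By Minkowski's second theorem it contains $s$ independent vectors whose lengths have product at most $Q=C_nT^{s/(n-1)}$. The integer points orthogonal to these vectors form a primitive lattice of rank $n-s$, which contains $x$ and has determinant at most $Q$. By a theorem of Schmidt \cite{S}, $\zed^n$ has $O_n(u^n)$ primitive sublattices of rank $n-s$ and determinant at most $u$. Take all of those with determinant at most $Q$. There are $O_n(Q^n)$ of them, and dyadic summation gives $\sum 1/H(\Gamma) \ll_n \sum 1/\det\Gamma \ll_n Q^{n-1}$.
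\endproof

\begin{lem} \label{example}
Let $1 \leq \kappa \leq J$, and let $R$ be an integer with $1 \leq R \leq G_\kappa(\Delta,M)$. There exist a lattice $\Omega \subseteq \zed^J$ of rank $J$ with $H(\Omega) \leq \Delta$, and a possibly empty family of at most $M$ sublattices $\Gamma\subseteq\Omega$ of rank $J-\kappa$ with
$$\sum 1/H(\Gamma) \ll_J R^\kappa/\Delta,$$
which covers all non-zero points of $\Omega$ of height less than $cR$. Here $0<c<1/2$ depends only on $J$.
\end{lem}

\proof
If $\kappa=J$, take $\Omega=R\zed^J$ and the empty family. Let $\kappa<J$, and let $r$ be an index at which the maximum defining $G_\kappa$ is attained. Then $R^r \leq \Delta$. Put
$$n=J-r, \qquad u=\lfloor (\Delta/R^r)^{1/n} \rfloor, \qquad \Omega=(u\zed)^n \times (R\zed)^r.$$
We have $2^{-n}\Delta \leq u^nR^r = H(\Omega) \leq \Delta$. All points of $\Omega$ of height less than $R$ lie in $\Omega_0=(u\zed)^n \times \{0\}$. If $r=\kappa$, the single lattice $\Omega_0$ is the required family.

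Otherwise let $s=\kappa-r$, so that $1 \leq s<n$ and $R^J \leq \Delta M^{(n-1)/s}$. Put $T=cR/u$. If $T<1$, take the empty family. If $T \geq 1$, take the family from Lemma \ref{cover}, dilated by $u$ and placed in $\Omega_0$. Since
$$T^n \leq (2c)^n R^J/\Delta \leq (2c)^n M^{(n-1)/s},$$
it has at most $M$ members when $c$ is small enough. The sum of their reciprocal heights is $\ll_J u^{s-n}T^s \leq R^s/u^n \ll_J R^\kappa/\Delta$.
\endproof

\begin{proof}[Proof of Theorem \ref{sharp}]
A sublattice of $\Omega$ of rank less than $J-k$ lies in infinitely many primitive sublattices of rank $J-k$, hence in some of arbitrarily large height. In particular, we can add members to a family at an arbitrarily small cost in $\sum 1/H(\Lambda_i)$. So it suffices to cover the non-zero points of small height by at most $M$ sublattices for which this sum is at most $S/2$.

Write $B=B_k(\Delta,M,S)$. If $B=G_{k+1}$, apply Lemma \ref{example} with $\kappa=k+1$ and $R=\lfloor B \rfloor$, and enlarge each member of the family to a sublattice of rank $J-k$ and sufficiently large height. Otherwise $B=\min\{(\Delta S)^{1/k},G_k\}$. In this case apply Lemma \ref{example} with $\kappa=k$ and $R=\lfloor c'B \rfloor$, where $0<c'<1$ depends only on $J$ and is so small that the sum of the reciprocal heights is at most $S/2$. If $\lfloor c'B \rfloor=0$, then the empty family in $\zed^J$ will do, since every non-zero point has height at least $1>c'B$.
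\end{proof}

We now turn to the factor $J$ in (\ref{main:bound}).

\begin{thm} \label{dimension}
Let $d$ be a sufficiently large power of $4$, let $1 \leq k \leq \log d$, and let $J=d+k+1$. There exist $N$, a lattice $\Omega \subseteq \zed^N$ of rank $J$, and sublattices $\Lambda_1,\dots,\Lambda_M$ of rank $J-k$ such that, with $S=\sum_i 1/H(\Lambda_i)$, every $x \in \Omega \setminus \bigcup_{i=1}^M \Lambda_i$ satisfies
$$H(x) \gg \frac{J^{1-1/k}}{(\log J)^{11}}\, B_k(H(\Omega),M,S).$$
For $k=\lfloor \log d \rfloor$ the factor in front of $B_k$ is $\gg J/(\log J)^{11}$.
\end{thm}

\proof
Let $b=k+1$ and $n=\lfloor d/b \rfloor \leq d/2$, and fix disjoint $b$-element subsets $E_1,\dots,E_n$ of $\{1,\dots,d\}$. Since $d$ is a power of $4$, the space $\real^d$ has $d/2+1$ mutually unbiased orthonormal bases (see \cite{CCKS}). Equivalently, there are Hadamard matrices $U_1,\dots,U_{d/2}$ of order $d$ such that rows of different matrices have inner product $\pm \sqrt{d}$.

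For $1 \leq j \leq n$, append $b$ zero columns to $U_j$ and exchange them with the columns indexed by $E_j$. The rows of the resulting $d \times J$ matrix are said to have {\it type} $j$. The rows of type $0$ are all the vectors in $\zed^J$ that have exactly one entry $\pm 1$ in each $E_j$, and zeros elsewhere. Let $X$ be the matrix formed by the rows of all types. It has rank $J$, and we put $\Omega=X\zed^J$. We claim that
\begin{equation}
\label{minors}
H(\Omega) \leq (\log d)^{5b}\, d^{d/2}.
\end{equation}

Let $X'$ be a $J \times J$ submatrix of $X$ with $m_j$ rows of type $j$. Choose $j \geq 1$ with $m_j$ largest, and put $m=J-m_j$. At most $m$ rows of $X'$ have a non-zero entry in the columns $E_j$. Expanding along these columns and using Hadamard's inequality, we get $|\det X'| \leq m^b d^{d/2}$. We may therefore assume that $m>(\log d)^5$.

Let $\Phi$ be the Gram matrix of the rows of $X'$ of non-zero type, scaled to unit length. Rows of type $0$ have length at most $\sqrt{d/2}$, so
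\begin{equation}
\label{gram}
d^{-J} (\det X')^2 \leq 2^{-m_0} \det \Phi, \qquad \det\Phi\leq 1.
\end{equation}
Suppose that $m_0 \leq (\log d)^3$. Then $\Phi$ has at least $d/2$ rows. Each of them has at least $m-m_0 \geq m/2$ entries that come from a pair of different types, and such an entry has absolute value at least $(\sqrt{d}-3b)/d \geq 1/(2\sqrt{d})$. Write the eigenvalues of $\Phi$ as $1+\lambda_i$. Then $\sum \lambda_i=0$, and $F=(\sum \lambda_i^2)^{1/2}$, the Frobenius norm of the off-diagonal part of $\Phi$, is at least $\sqrt{m}/4 \geq 1$. Since $\log(1+\lambda) \leq \lambda - \lambda^2/(2+2|\lambda|)$ for $\lambda>-1$, we get
$$\det \Phi \leq e^{-F^2/(2+2F)} \leq e^{-F/4}.$$
Whatever the value of $m_0$, it follows that $2^{-m_0}\det\Phi\leq\exp(-(\log d)^{5/2}/16) \leq d^{-b}$ for large $d$. By (\ref{gram}), $|\det X'| \leq d^{d/2}$, and (\ref{minors}) is proved.

Now let $T$ be a large integer. For $1 \leq j \leq n$ and $a \in \zed^b$ with $0<H(a) \leq T$, let
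$$\Lambda_{j,a} = \{Xy : y \in \zed^J,\ y_{E_j} \in \zed a\}.$$
These are $M \leq n(3T)^b$ sublattices of rank $d+1=J-k$. The rows of type $j$, together with a row of type $0$ that selects a largest coordinate of $a$, give a block triangular minor which shows that $H(\Lambda_{j,a}) \geq d^{d/2}H(a)$. At most $2b(3u)^k$ vectors $a$ have height $u$, so $S \leq n(12T)^k d^{-d/2}$. By (\ref{minors}) and the inequality $b \leq 2k$,
$$(H(\Omega)S)^{1/k} \leq 12\, n^{1/k} (\log d)^{10}\, T.$$
On the other hand, $G_{k+1}(H(\Omega),M) \leq H(\Omega) M^{(J-1)/(bJ)} = o(T)$ as $T \to \infty$. Hence $B_k(H(\Omega),M,S) \leq 12\, n^{1/k} (\log d)^{10}\, T$ for large $T$.

Finally, if $Xy$ lies in no $\Lambda_{j,a}$, then $H(y_{E_j})>T$ for every $j$. A suitable row of type $0$ gives $H(Xy) \geq \sum_j H(y_{E_j})>nT$. Since $n \gg J/\log J$, the theorem follows.
\endproof

\section{A discrete plank theorem}

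Tarski's plank problem asks for a lower bound on the total width of planks that cover a convex body. In the discrete analogue proposed in \cite[Section 6]{F1}, the integer points of the cube $[-R,R]^N$ are covered by $M$ sublattices of rank $N-1$, and $1/H(\Lambda_i)$ plays the role of width. The inequality given there is $\sum_i 1/H(\Lambda_i) \geq R-\sqrt{M}$, which carries no information once $M \geq R^2$. We can now determine the order of magnitude of $M$ at which the plank inequality actually breaks down.

\begin{cor} \label{plank}
There is an absolute constant $c>0$ with the following property. Let $1 \leq k \leq N-2$ and $R \geq 1$, and let $\Lambda_1,\dots,\Lambda_M$ be sublattices of $\zed^N$ of rank $N-k$ that cover $[-R,R]^N \cap \zed^N$. Then
$$\sum_{i=1}^M \frac{1}{H(\Lambda_i)} \geq (cR)^k \qquad \text{or} \qquad M \geq (cR)^{\frac{(k+1)N}{N-1}}.$$
Conversely, there are such coverings for which the sum is $O_N(R^k)$, and there are such coverings with $M \ll_N R^{(k+1)N/(N-1)}$ for which the sum is arbitrarily small.
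\end{cor}

\proof
Apply Theorem \ref{main} to $\Omega=\zed^N$. Since $G_{k+1}(1,M)=M^{(N-1)/((k+1)N)}$, we obtain
$$R < C \max \Big\{ S^{1/k},\ M^{\frac{N-1}{(k+1)N}} \Big\},$$
which is the first assertion with $c=1/C$. Lemma \ref{cover} with $s=k$ gives a covering whose sum is $O_N(R^k)$. For the last assertion, use Lemma \ref{cover} with $s=k+1$, and enlarge each sublattice to one of rank $N-k$ and arbitrarily large height.
\endproof

\end{document}
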